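# A short proof of the Feynman–Kac formula for Pauli–Fierz fiber Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hiroshima's functional integral representation of $e^{-tH(P)}$, where $H(P)$ is the Pauli–Fierz Hamiltonian at total momentum $P$. The proof covers all $P$ and all coupling constants, and also gives the companion formula for the operator without field energy. Each component of the velocity generates an explicit unitary group, and the heat semigroup of that component is a Gaussian average of this group. A Trotter product is therefore *exactly* the desired functional integral, taken along a staircase approximation of the Brownian path. One limit of Riemann sums finishes the proof.

## 1. Known proofs and what is new

The formulas in question are Theorem 3.3 of [H07], the main result of that paper. They are restated as Theorem 1 below. I know of two methods of proof.

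1. **Descent from the full Hamiltonian [H07].** One starts from the Feynman–Kac formula on $L^2(\mathbb R^d)\otimes\mathcal F$, proved in [H97] by repeated product approximations, and from the self-adjointness theorem of [H02]. One then decomposes into fibers, tests against heat kernels and inverts a Fourier transform. Continuity in $P$ removes an exceptional null set.

2. **Stochastic differential equations [GMM, Theorem 11.1].** This is the most direct previous proof known to me. Güneysu, Matte and Møller show by Itô calculus that the integrand solves an equation in Fock space with unbounded coefficients. They prove that its expectation is a symmetric, strongly continuous semigroup, and then identify the generator. They also obtain results not treated here, in particular for spin. They assume a strictly positive dispersion relation, which excludes the operator without field energy. A similar scheme is used for a relativistic Nelson model in [HM].

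**What is new** is the proof in Section 3. It consists of one algebraic identity (Lemma 2) and one Riemann sum limit (Lemma 3).

- It does not use the full Hamiltonian, its Feynman–Kac formula, or direct integrals.
- It does not use Itô's formula or a stochastic differential equation. No flow, semigroup or symmetry property of the functional integral has to be proved. The only input from stochastic calculus is the Itô isometry.
- It proves both formulas by the same argument.
- It needs no description of the domain or of a core of the Hamiltonian, because it applies directly to form sums.

Section 4 checks that these form sums are the operators of [H07]. It includes a proof that $H(P)$ is self-adjoint, so no result about the Pauli–Fierz model is assumed. Section 5 gives two by-products that are not needed for Theorem 1.

**Credit for the ingredients.** Treating one coordinate at a time by a gauge transformation, and recombining by a product formula, is Simon's device for the diamagnetic inequality [S79]. As I recall, product formulas and Gaussian averages also underlie the positivity argument for fiber Hamiltonians in [LMS]. Lemma 2 contains a special case of Nelson's Markov property [N]. The point added here is that the whole product can be evaluated in closed form, and that this closed form converges to the Itô integral formula.

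## 2. Setting and statement

Let $d\ge2$, let $\omega(k)=|k|$, and let $\Pi(k)$ be the orthogonal projection onto $k^\perp$. Let $\mathfrak r_0$ be the real Hilbert space obtained from $L^2(\mathbb R^d;\mathbb R^d)$ with the seminorm
$$\|f\|^2=\tfrac12\int|\Pi(k)\hat f(k)|^2\,dk$$
by dividing out the null vectors. In particular, gradients are zero in $\mathfrak r_0$. Define $\mathfrak r_1$ in the same way from $L^2(\mathbb R^{d+1};\mathbb R^d)$, with Fourier variables $(k,k_0)$. Put
$$\tau_xf=f(\cdot-x),\qquad 
\widehat{j_sf}(k,k_0)=\frac{e^{-isk_0}}{\sqrt\pi}\Big(\frac{\omega(k)}{\omega(k)^2+k_0^2}\Big)^{1/2}\hat f(k).$$
The maps $j_s:\mathfrak r_0\to\mathfrak r_1$ form a strongly continuous family of isometries, and
$$j_s^*j_u=e^{-|s-u|\omega}.\tag{1}$$

### Standard facts about the free field

See [S74] for the following. Let $\mathcal A$ denote the centered Gaussian process indexed by $\mathfrak r_0$ or $\mathfrak r_1$ whose covariance is the inner product. It generates the $\sigma$-algebra of a probability space $Q_0$ or $Q_1$, respectively. The vectors
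$$\varepsilon(f)=e^{i\mathcal A(f)+\|f\|^2/2}$$
are total in $L^2$. The unitary operator $e^{i\mathcal A(f)}$ is strongly continuous in $f$.

A contraction $T$ between such real Hilbert spaces has a second quantization $\Gamma(T)$. This is a contraction satisfying
$$\Gamma(T)\varepsilon(f)=\varepsilon(Tf),\qquad \Gamma(T)^*=\Gamma(T^*).\tag{2}$$
If $T$ is an isometry, (2) gives
$$\Gamma(T)\,e^{i\mathcal A(f)}=e^{i\mathcal A(Tf)}\,\Gamma(T).\tag{3}$$

The photon Fock space is $\mathcal F=L^2(Q_0)$, with number operator $N$ and finite-particle subspace $\mathcal F_{\rm fin}$. On $\mathcal F_{\rm fin}$ we have $\mathcal A(f)=a^*(f)+a(f)$. The operator $a^*(f)$ maps the $m$-particle space into the $(m+1)$-particle space with norm $\sqrt{m+1}\,\|f\|$. The field energy, the field momentum and the Euclidean embeddings are given by
$$e^{-sH_{\rm f}}=\Gamma(e^{-s\omega}),\qquad e^{-ix\cdot P_{\rm f}}=\Gamma(\tau_x),\qquad J_s=\Gamma(j_s).$$

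### The model

The hypothesis of [H07] on the form factor is
$$\sqrt\omega\,\hat\varphi,\ \hat\varphi/\omega\in L^2(\mathbb R^d),\qquad \overline{\hat\varphi(k)}=\hat\varphi(-k)=\hat\varphi(k).\tag{A}$$
Fix $P\in\mathbb R^d$ and a coupling constant $\alpha\in\mathbb R$, which is called $e$ in [H07]. With $\mathbf e_1,\dots,\mathbf e_d$ the standard basis of $\mathbb R^d$, put
$$g=\alpha\,(\hat\varphi/\sqrt\omega)^\vee,\qquad g_\mu=g\,\mathbf e_\mu\in\mathfrak r_0,\qquad G_\mu(x)=\tau_xg_\mu,$$
$$A_\mu=\mathcal A(g_\mu),\qquad p=P-P_{\rm f}.$$
By (A), $g\in H^1(\mathbb R^d)$. Hence $G_\mu:\mathbb R^d\to\mathfrak r_0$ is bounded and $C^1$, with bounded derivative. Since $\sum_\mu\partial_\mu G_\mu(0)=-\nabla g$ is a gradient, we have the Coulomb gauge condition
$$\sum_\mu\partial_\mu G_\mu(0)=0\quad\text{in }\mathfrak r_0.\tag{4}$$

The fiber Hamiltonian is the symmetric operator
$$H(P)=\tfrac12(p-A)^2+H_{\rm f}\qquad\text{on }\mathcal D=D(P_{\rm f}^2)\cap D(H_{\rm f}).$$
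The operator $K_{\rm F}(P)$ is the self-adjoint operator associated with the closure of the form
$$\tfrac12\sum_\mu\|(p_\mu-A_\mu)\psi\|^2,\qquad \psi\in\bigcap_\mu\big(D(p_\mu)\cap D(A_\mu)\big).$$

Let $b$ be standard Brownian motion in $\mathbb R^d$ starting at $0$, with expectation $\mathbb E$. For $t\ge0$ define the Itô integrals
$$Z_1=\sum_\mu\int_0^tj_sG_\mu(b(s))\,db_\mu(s)\in\mathfrak r_1,\qquad 
Z_0=\sum_\mu\int_0^tG_\mu(b(s))\,db_\mu(s)\in\mathfrak r_0.$$
In the notation of [H07], these are $e\,\mathcal K_1^{[0,t]}(0)$ and $e\,\mathcal K_0^{[0,t]}(0)$.

**Theorem 1** (Hiroshima). *Assume (A). For all $\alpha\in\mathbb R$ and $P\in\mathbb R^d$, the operator $H(P)$ is self-adjoint. For all $t\ge0$ and $\Psi,\Phi\in\mathcal F$,*
$$(\Psi,e^{-tH(P)}\Phi)=\mathbb E\Big[e^{iP\cdot b(t)}\big(J_0\Psi,\ e^{-i\mathcal A(Z_1)}J_t\,e^{-iP_{\rm f}\cdot b(t)}\Phi\big)_{L^2(Q_1)}\Big],\tag{5}$$
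$$(\Psi,e^{-tK_{\rm F}(P)}\Phi)=\mathbb E\Big[e^{iP\cdot b(t)}\big(\Psi,\ e^{-i\mathcal A(Z_0)}e^{-iP_{\rm f}\cdot b(t)}\Phi\big)_{L^2(Q_0)}\Big].\tag{6}$$

We use Trotter's product formula in its standard version for form sums.

**Product formula** [Ka, KM]. *Let $L_1,\dots,L_m\ge0$ be self-adjoint operators with $\bigcap_rD(L_r^{1/2})$ dense. Let $L$ be their form sum, that is, the operator of the closed form $\sum_r\|L_r^{1/2}\psi\|^2$ on this intersection. Then*
$$(e^{-tL_1/n}\cdots e^{-tL_m/n})^n\longrightarrow e^{-tL}\quad\text{strongly}.$$

This is a general fact about Hilbert spaces. The Appendix recalls its short derivation from Chernoff's theorem.

## 3. The proof

### Step 1. The velocity groups are explicit

Put
$$c_\mu(s)=\int_0^sG_\mu(u\,\mathbf e_\mu)\,du,\qquad U_\mu(s)=e^{-i\mathcal A(c_\mu(s))}e^{isp_\mu}\qquad(s\in\mathbb R).$$
We have $c_\mu(s+s')=c_\mu(s)+\tau_{s\mathbf e_\mu}c_\mu(s')$ and $e^{ix\cdot p}=e^{ix\cdot P}\Gamma(\tau_x)$. So by (3), $U_\mu$ is a strongly continuous unitary group. By Stone's theorem, $U_\mu(s)=e^{isv_\mu}$ with $v_\mu$ self-adjoint.

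Let $\psi\in\mathcal D_\mu:=\mathcal F_{\rm fin}\cap D(p_\mu)$. Then $\|\mathcal A(f)^m\psi\|\le C_{m,\psi}\|f\|^m$ for all $f$. Using $c_\mu(s)/s\to g_\mu$ and $|e^{-iy}-1+iy|\le y^2/2$, we get, as $s\to0$,
$$\frac{U_\mu(s)\psi-\psi}{s}=e^{-i\mathcal A(c_\mu(s))}\frac{e^{isp_\mu}\psi-\psi}{s}+\frac{e^{-i\mathcal A(c_\mu(s))}-1}{s}\,\psi\ \longrightarrow\ i(p_\mu-A_\mu)\psi.$$
Thus
$$v_\mu=p_\mu-A_\mu\quad\text{on }\mathcal D_\mu.\tag{7}$$
In particular, the form sums
$$\widetilde H=\tfrac12v_1^2\dotplus\cdots\dotplus\tfrac12v_d^2\dotplus H_{\rm f},\qquad 
\widetilde K=\tfrac12v_1^2\dotplus\cdots\dotplus\tfrac12v_d^2$$
are densely defined. We prove (5) for $\widetilde H$ and (6) for $\widetilde K$. Section 4 shows that $\widetilde H=H(P)$ and $\widetilde K=K_{\rm F}(P)$.

### Step 2. The Trotter product is a functional integral

For $y\in\mathbb R^d$ put $U(y)=U_1(y_1)\cdots U_d(y_d)$. By (3),
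$$U(y)=e^{-i\mathcal A(\gamma(y))}e^{iy\cdot p},\qquad 
\gamma(y)=\sum_\mu\int_0^{y_\mu}G_\mu(y_1,\dots,y_{\mu-1},u,0,\dots,0)\,du.$$
So $\gamma(y)$ is the line integral of $G$ along the staircase from $0$ to $y$.

By the spectral theorem, $\mathbb E\,e^{ib_\mu(\delta)v_\mu}=e^{-\delta v_\mu^2/2}$, where expectations of operators are taken weakly. The components of $b$ are independent, so
$$\mathbb E\,U(b(\delta))=e^{-\delta v_1^2/2}\cdots e^{-\delta v_d^2/2}.\tag{8}$$

For $F\in\mathfrak r_1$, $s\ge0$ and $x\in\mathbb R^d$, define a contraction on $\mathcal F$ by
$$W(F,s,x)=J_0^*\,e^{-i\mathcal A(F)}J_s\,e^{ix\cdot p}.$$
The right side of (5) is $\mathbb E(\Psi,W(Z_1,t,b(t))\Phi)$. Let $\mathfrak p_s$ be the linear span of the ranges of $j_u$, $0\le u\le s$.

**Lemma 2.** *For $F\in\mathfrak p_s$, $x,y\in\mathbb R^d$ and $\delta\ge0$,*
$$W(F,s,x)\,U(y)\,e^{-\delta H_{\rm f}}=W\big(F+j_s\tau_x\gamma(y),\ s+\delta,\ x+y\big).$$

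*Proof.* By (3), $W(F,s,x)U(y)=W(F',s,x+y)$, where $F'=F+j_s\tau_x\gamma(y)\in\mathfrak p_s$. The operators $H_{\rm f}$ and $p$ commute. After taking adjoints, it therefore remains to show that
$$e^{-\delta H_{\rm f}}J_s^*\,e^{i\mathcal A(F')}J_0=J_{s+\delta}^*\,e^{i\mathcal A(F')}J_0.$$
Apply both sides to $\varepsilon(f)$. The vector $e^{i\mathcal A(F')}J_0\varepsilon(f)$ is a multiple of $\varepsilon(F'+j_0f)$, and $F'+j_0f\in\mathfrak p_s$. By (1), $e^{-\delta\omega}j_s^*=j_{s+\delta}^*$ on $\mathfrak p_s$. Now (2) gives the claim. ∎

Fix $t>0$ and $n\in\mathbb N$, and put
$$\delta=t/n,\qquad \Delta_l=b((l+1)\delta)-b(l\delta),\qquad I_l=j_{l\delta}\,\tau_{b(l\delta)},\qquad Z^{(n)}=\sum_{l=0}^{n-1}I_l\,\gamma(\Delta_l).$$
Starting from $W(0,0,0)=1$ and applying Lemma 2 a total of $n$ times gives, for every path,
$$U(\Delta_0)e^{-\delta H_{\rm f}}\cdots U(\Delta_{n-1})e^{-\delta H_{\rm f}}=W(Z^{(n)},t,b(t)).$$
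The increments $\Delta_l$ are independent. Taking expectations and using (8), we obtain the exact identity
$$\Big(\Psi,\big(e^{-\delta v_1^2/2}\cdots e^{-\delta v_d^2/2}e^{-\delta H_{\rm f}}\big)^n\Phi\Big)=\mathbb E\big(\Psi,W(Z^{(n)},t,b(t))\Phi\big).\tag{9}$$

### Step 3. The limit

**Lemma 3.** $\mathbb E\|Z^{(n)}-Z_1\|^2\to0$ *as* $n\to\infty$.

*Proof.* Write $\gamma(y)=\sum_\mu y_\mu g_\mu+\rho(y)$. Since $G$ is $C^1$ with bounded derivative, $\|\rho(y)\|\le C|y|^2$ for all $y$. As $y\to0$,
$$\rho(y)=\sum_{\nu<\mu}y_\nu y_\mu\,\partial_\nu G_\mu(0)+\tfrac12\sum_\mu y_\mu^2\,\partial_\mu G_\mu(0)+o(|y|^2).$$
Put $m_\delta=\mathbb E\rho(b(\delta))=\mathbb E\rho(\sqrt\delta\,b(1))$. Dominated convergence and (4) give
$$m_\delta/\delta\longrightarrow\tfrac12\sum_\mu\partial_\mu G_\mu(0)=0.$$
Now split
$$Z^{(n)}=\sum_{l,\mu}j_{l\delta}G_\mu(b(l\delta))\,\Delta_{l,\mu}\ +\ \sum_lI_l\big(\rho(\Delta_l)-m_\delta\big)\ +\ \sum_lI_l\,m_\delta.\tag{10}$$

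The first sum is the left-endpoint Riemann sum for $Z_1$. The integrand is bounded, continuous and adapted, so this sum converges to $Z_1$ in mean square by the Itô isometry.

In the second sum, $I_l$ is an isometry determined by the path up to time $l\delta$. The vector $\rho(\Delta_l)-m_\delta$ is centered and independent of that part of the path. The terms are therefore orthogonal in mean square, and the mean square of the sum is at most $n\,\mathbb E\|\rho(b(\delta))\|^2\le C'n\delta^2\to0$.

The third sum has norm at most $n\|m_\delta\|=t\|m_\delta\|/\delta\to0$. ∎

Let $n\to\infty$ in (9). By the product formula, the left side tends to $(\Psi,e^{-t\widetilde H}\Phi)$. The function $(F,x)\mapsto(\Psi,W(F,t,x)\Phi)$ is bounded and continuous. So by Lemma 3, the right side tends to $\mathbb E(\Psi,W(Z_1,t,b(t))\Phi)$. This is (5) for $\widetilde H$.

For (6), keep $G$ unchanged and replace $\mathfrak r_1$, $j_s$, $H_{\rm f}$ by $\mathfrak r_0$, $1$, $0$. Lemma 2 then reduces to the first sentence of its proof, and the rest of the argument is identical. This gives (6) for $\widetilde K$.

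## 4. The form sums are the stated operators

**Lemma 4.** $\widetilde K=K_{\rm F}(P)$.

*Proof.* We use a standard number cutoff. Let $w_\mu$ be $p_\mu-A_\mu$ restricted to $\mathcal D_\mu$, and let $\chi_n=\max(1-N/n,0)$. On the $m$-particle space, $[a^*(g_\mu),\chi_n]$ equals $a^*(g_\mu)/n$ if $m<n$, and vanishes otherwise. Hence $C_n=[A_\mu,\chi_n]$ extends to a bounded operator with $\|C_n\|\le2\|g_\mu\|n^{-1/2}$.

On $\mathcal D_\mu$ we have $\chi_nw_\mu=w_\mu\chi_n+C_n$. So for $\psi\in D(w_\mu^*)$ and $\eta\in\mathcal D_\mu$,
$$(w_\mu\eta,\chi_n\psi)=(\eta,\ \chi_nw_\mu^*\psi+C_n^*\psi).$$
Here $\chi_n\psi\in\mathcal F_{\rm fin}\subset D(A_\mu)$, and $\mathcal D_\mu$ is a core for $p_\mu$. It follows that $\chi_n\psi\in\mathcal D_\mu$ and that
$$w_\mu\chi_n\psi=\chi_nw_\mu^*\psi+C_n^*\psi\longrightarrow w_\mu^*\psi.\tag{11}$$
Thus $w_\mu$ is essentially self-adjoint, and (7) gives $v_\mu=w_\mu^*$.

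In particular, $v_\mu$ extends the symmetric operator $p_\mu-A_\mu$ on $D(p_\mu)\cap D(A_\mu)$. So the closed form of $\widetilde K$ extends the form defining $K_{\rm F}(P)$. If $\psi\in\bigcap_\mu D(v_\mu)$, then (11) holds for all $\mu$ at once. Hence the vectors $\chi_n\psi\in\bigcap_\mu\mathcal D_\mu$ converge to $\psi$ in the form norm. The form of $\widetilde K$ is therefore the closure of the form defining $K_{\rm F}(P)$. ∎

**Lemma 5.** $\widetilde H=H(P)$. *In particular, $H(P)$ is self-adjoint.*

Self-adjointness is known [H02, LMS, HH, GMM], and a reader who grants it needs only the first paragraph of the proof. The remainder uses a commutator estimate as in [HH], together with the device of adding a large multiple of $H_{\rm f}$. Kußmaul's short proof for the full Hamiltonian [Ku] also uses this device, following Könenberg, Matte and Stockmeyer. I claim no novelty for this lemma.

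*Proof.* Let $\mathcal C=\bigcup_{R>0}\operatorname{Ran}1_{[0,R]}(N+H_{\rm f})$. Since $g_\mu\in D(\omega)$ and $|P_{\rm f}|\le H_{\rm f}$, (7) gives
$$v_\mu\mathcal C\subset\mathcal F_{\rm fin}\cap D(H_{\rm f})\subset\mathcal D_\mu.$$
So $\widetilde H$ and $H(P)$ are both symmetric extensions of the operator $\frac12\sum_\mu v_\mu^2+H_{\rm f}$ on $\mathcal C$. It suffices to show that the closure of this operator is self-adjoint with domain $\mathcal D$.

Put $M=H_{\rm f}+1$. We use the elementary Fock space bounds: if $f$ and $\omega^{-1/2}f$ have finite norm, then $a(f)M^{-1/2}$, $a^*(f)M^{-1/2}$ and $\mathcal A(f)^2M^{-1}$ are bounded (see [HH, Lemma 1] and its proof). By (A), these bounds apply to $f=g_\mu$ and to $f=\omega g_\mu$.

By (4), $\sum_\mu[p_\mu,A_\mu]=0$ on $\mathcal C$. So on $\mathcal C$,
$$\tfrac12\sum_\mu v_\mu^2=\tfrac12p^2+V,\qquad V=-A\cdot p+\tfrac12A^2.$$
Since $\|M^{1/2}p_\mu\psi\|^2\le\|p^2\psi\|\,\|M\psi\|$, there is a constant $\kappa\ge1$ such that
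$$\|V\psi\|\le\tfrac18\|p^2\psi\|+\tfrac\kappa4\|M\psi\|\le\tfrac12\big\|(\tfrac12p^2+\kappa M)\psi\big\|.$$
The operator $\frac12p^2+\kappa M$ is self-adjoint on $\mathcal D$, with core $\mathcal C$. By the Kato–Rellich theorem,
$$L=\tfrac12\sum_\mu v_\mu^2+\kappa M$$
is essentially self-adjoint on $\mathcal C$, and its closure has domain $\mathcal D$.

On $\mathcal C$ we have $[v_\mu,M]=B_\mu:=a^*(\omega g_\mu)-a(\omega g_\mu)$. This operator is skew-symmetric and $M^{1/2}$-bounded. Hence, for $\psi\in\mathcal C$,
$$\operatorname{Re}(M\psi,v_\mu^2\psi)=\|M^{1/2}v_\mu\psi\|^2-\operatorname{Re}(\psi,B_\mu v_\mu\psi)\ge-C\|\psi\|^2.$$
Therefore $\kappa\|M\psi\|^2\le\operatorname{Re}(M\psi,L\psi)+C'\|\psi\|^2$. Dividing by $\|M\psi\|\ge\|\psi\|$ gives
$$\kappa\|M\psi\|\le\|L\psi\|+C'\|\psi\|.$$
So $(\kappa-1)M$ is $L$-bounded with relative bound at most $(\kappa-1)/\kappa<1$. A second application of Kato–Rellich, to
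$$L-(\kappa-1)M=\tfrac12\sum_\mu v_\mu^2+H_{\rm f}+1,$$
finishes the proof. ∎

This completes the proof of Theorem 1.

## 5. Two by-products

### 5.1 Square-integrable coupling suffices

The field operators $A_\mu$ are defined as soon as $\hat\varphi/\sqrt\omega\in L^2$. The formulas hold under this condition alone. For the full Hamiltonian, Feynman–Kac formulas with singular coefficients are proved in [M].

**Proposition 6.** *Let $\hat\varphi$ be real and even, with $\hat\varphi/\sqrt\omega\in L^2$. Then (6) holds, and (5) holds with $H(P)$ replaced by the form sum $\widetilde H$.*

*Proof.* Apart from Lemma 5, the stronger hypothesis was used only for the second and third sums in (10).

The function $G$ is still bounded and continuous. So $\|\rho(y)\|\le C|y|$, and $\rho(y)=o(|y|)$ as $y\to0$. By dominated convergence, $n\,\mathbb E\|\rho(b(\delta))\|^2\to0$. This handles the second sum.

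For the third sum, (1) and $\mathbb E\,\tau_{b(s)}=e^{-s\omega^2/2}$ give
$$\mathbb E\Big\|\sum_lI_lm_\delta\Big\|^2\le\sum_{l,l'}\big(m_\delta,e^{-|l-l'|\delta\omega^2/2}m_\delta\big)\le n\int\frac{|\Pi(k)\hat m_\delta(k)|^2}{1-e^{-\delta|k|^2/2}}\,dk.$$
The same bound holds when $j_s$ is replaced by $1$. By scaling, $\hat m_\delta(k)=\sqrt\delta\,\theta(\sqrt\delta k)\,\hat g(k)$, where
$$\theta_\mu(q)=\mathbb E\int_0^{b_\mu(1)}e^{-i(q_1b_1(1)+\dots+q_{\mu-1}b_{\mu-1}(1)+q_\mu u)}\,du.$$
The vector $\theta$ is bounded, and $\theta(q)=-\frac i2q+O(|q|^2)$. Since $\Pi(q)q=0$, we get $|\Pi(q)\theta(q)|\le C\min(1,|q|^2)$. The mean square of the third sum is therefore at most
$$C't\int\min(1,\delta|k|^2)\,|\hat g(k)|^2\,dk,$$
which tends to $0$ by dominated convergence. ∎

### 5.2 Euclidean Green functions

The same argument gives the multi-time formula [H07, Theorem 4.3].

Let $h>0$ be an even measurable function of $k$. Define $\mathfrak r_2$ over $\mathbb R^{d+2}$ as before, with Gaussian space $Q_2$. Define $\xi_s:\mathfrak r_1\to\mathfrak r_2$ like $j_s$, with $h$ in place of $\omega$. The isometries $\iota_{s,t}=\xi_sj_t$ satisfy
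$$\iota_{s,t}^*\iota_{s',t'}=e^{-|s-s'|h-|t-t'|\omega}.\tag{12}$$

**Proposition 7.** *Assume (A). Let $0=s_0\le\dots\le s_m$, $0=t_0\le\dots\le t_m$ and $P_1,\dots,P_m\in\mathbb R^d$. Let $\Phi_0,\Phi_m\in\mathcal F$, and let $\Phi_1,\dots,\Phi_{m-1}\in L^\infty(Q_0)$ act by multiplication. Put*
$$O_r=e^{-(s_r-s_{r-1})d\Gamma(h)}e^{-(t_r-t_{r-1})H(P_r)},\qquad \widehat\Phi_r=\Gamma(\iota_{s_r,t_r}\tau_{b(t_r)})\Phi_r,$$
$$Z_2=\sum_{r=1}^m\sum_\mu\int_{t_{r-1}}^{t_r}\iota_{s_r,u}G_\mu(b(u))\,db_\mu(u).$$
*Then*
$$(\Phi_0,O_1\Phi_1\cdots O_m\Phi_m)=\mathbb E\Big[e^{i\sum_rP_r\cdot(b(t_r)-b(t_{r-1}))}\big(\widehat\Phi_0,\ e^{-i\mathcal A(Z_2)}\widehat\Phi_1\cdots\widehat\Phi_m\big)_{L^2(Q_2)}\Big].$$

*Proof.* Let $\mathfrak p_{s,t}$ be the span of the ranges of $\iota_{s',t'}$ with $0\le s'\le s$ and $0\le t'\le t$. Let $\Sigma_{s,t}$ be the $\sigma$-algebra generated by the $\mathcal A(F)$ with $F\in\mathfrak p_{s,t}$. The corresponding vectors $\varepsilon(F)$ are total in $L^2(\Sigma_{s,t})$. So (2) and (12) give, for $\sigma,\delta\ge0$,
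$$\Gamma(\iota_{s+\sigma,t+\delta})^*=e^{-\sigma d\Gamma(h)}e^{-\delta H_{\rm f}}\,\Gamma(\iota_{s,t})^*\quad\text{on }L^2(\Sigma_{s,t}).\tag{13}$$

Consider operators of the form $\Gamma(\iota_{0,0})^*\,X\,\Gamma(\iota_{s,t}\tau_x)$ with $X\in L^\infty(\Sigma_{s,t})$. Multiplication on the right acts on them as follows.

- The factor $e^{-\sigma d\Gamma(h)}e^{-\delta H_{\rm f}}$ replaces $(s,t)$ by $(s+\sigma,t+\delta)$. This follows from (13) by taking adjoints.
- The factor $\Gamma(\tau_y)$ replaces $x$ by $x+y$.
- A factor $Y\in L^\infty(Q_0)$ replaces $X$ by $X\cdot\Gamma(\iota_{s,t}\tau_x)Y$, because the second quantization of an isometry is multiplicative.

Replace each $e^{-(t_r-t_{r-1})H(P_r)}$ by its $n$-th Trotter product. Write this product as an expectation by (8), using the increments of $b$ in $[t_{r-1},t_r]$, and multiply out with the three rules. The result is the right side of the asserted formula, with each integral in $Z_2$ replaced by its staircase sum. Now let $n\to\infty$, using the product formula on the left and Lemma 3 on each time interval on the right. ∎

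## Appendix. The product formula

We recall the argument, in the spirit of [Ka, KM], to show that no substantial work is hidden in this citation.

Chernoff's theorem [Ch, Theorem 1.1] states the following. If $F_\delta$ are contractions, $L\ge0$ is self-adjoint, and
$$R_\delta:=\big(1+\delta^{-1}(1-F_\delta)\big)^{-1}\longrightarrow(1+L)^{-1}\quad\text{strongly as }\delta\downarrow0,$$
then $F_{t/n}^{\,n}\to e^{-tL}$ strongly.

The labeling of the $L_r$ is immaterial, so take $F_\delta=e^{-\delta L_m}\cdots e^{-\delta L_1}$. Fix a vector $f$ and put
$$u_0=R_\delta f,\qquad u_r=e^{-\delta L_r}u_{r-1},\qquad B_{r,\delta}=\big(\delta^{-1}(1-e^{-\delta L_r})\big)^{1/2}.$$
Telescoping, together with $\|u_0\|^2-\|u_m\|^2\le2\operatorname{Re}(u_0,u_0-u_m)$, gives
$$u_0+\sum_rB_{r,\delta}^2u_{r-1}=f,\qquad 
\|u_0\|^2+\sum_r\|B_{r,2\delta}u_{r-1}\|^2\le\operatorname{Re}(u_0,f).\tag{14}$$
Since $B_{r,\delta}^2\le2B_{r,2\delta}^2$, the vectors $u_0$, $B_{r,2\delta}u_{r-1}$ and $B_{r,\delta}u_{r-1}$ stay bounded as $\delta\downarrow0$. Moreover,
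$$\|u_r-u_{r-1}\|\le\sqrt\delta\,\|B_{r,\delta}u_{r-1}\|\to0.$$
Every sequence $\delta\downarrow0$ therefore has a subsequence along which all the $u_r$ converge weakly to a single vector $u$.

For $w\in D(L_r^{1/2})$ we have $B_{r,\delta}w\to L_r^{1/2}w$. Pairing with such $w$ shows that $u\in D(L_r^{1/2})$, and that $B_{r,\delta}u_{r-1}$ and $B_{r,2\delta}u_{r-1}$ both converge weakly to $L_r^{1/2}u$. Pairing the equation in (14) with $w\in\bigcap_rD(L_r^{1/2})$ now gives $u=(1+L)^{-1}f$.

The right side of the inequality in (14) thus tends to $\|u\|^2+\sum_r\|L_r^{1/2}u\|^2$. Weak lower semicontinuity of the norm gives $\limsup\|u_0\|\le\|u\|$. Hence $u_0\to u$ in norm, as required. ∎
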